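\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spread}{spread}

\title{Algebraic Condition Number, Cayley Transforms\\ and a Fourth-Root Bound for Fourier Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fast Fourier Transform takes $O(n\log n)$ steps and is perfectly conditioned. In 2016, Ailon proved that an in-place algorithm of algebraic condition number $\kappa$ can beat it by a factor of at most $O(\sqrt\kappa)$, and conjectured that the true limit is $O(\log\kappa)$.

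We lower the limit to $O(\kappa^{1/4}\log 2\kappa)$. A speedup by a factor $b\ge2$ therefore requires algebraic condition number $\Omega(b^4/\log^4 b)$, where $\Omega(b^2)$ was known. The new bound also needs fewer assumptions. It allows any amount of clean workspace, any scaling of the output and a constant relative error. It restricts only the last matrix of the computation, and it applies to every orthogonal target with small entries. The proof writes the output as an average of $O(\log^2 2\kappa)$ unitary computations, and studies the sign of the average of their Cayley transforms. The logarithmic conjecture remains open.
\end{abstract}

\section{Introduction}

The normalized Fourier transform of order $n$ is an isometry. The Fast Fourier Transform (FFT) of Cooley and Tukey \cite{CT} factors it into $O(n\log n)$ isometries, each acting on two coordinates. We ask how much conditioning an algorithm must give up in order to use fewer steps.

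Morgenstern \cite{Mor} proved an $\Omega(n\log n)$ bound for the unnormalized transform when the constants are bounded. His argument measures the determinant, so it gives nothing for an isometry. Ailon \cite{A13} introduced matrix entropy, and obtained $\Omega(n\log n)$ for the normalized transform when all gates are unitary. He then admitted multiplication by arbitrary nonzero constants \cite{A16}. The bound becomes $\Omega(\kappa^{-1}n\log n)$ if every intermediate matrix has ordinary, or \emph{geometric}, condition number at most $\kappa$.

In \cite{Apara}, Ailon replaced the constants by powers of an indeterminate. He defined the \emph{algebraic} condition number from the range of degrees that occur, and showed that it is at least the geometric one. The main theorem there \cite[Theorem~9]{Apara} says that an in-place algorithm of algebraic condition number $\kappa$ needs
\begin{equation}\label{eq:old}
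\Omega\left(\frac{n\log n}{\sqrt\kappa}\right)
\end{equation}
steps. The same paper proposes the following.

\begin{conjecture}[{\cite[Conjecture~14]{Apara}}]\label{conj}
An algorithm of algebraic condition number $\kappa$ needs $\Omega(n\log n/\log 2\kappa)$ steps to compute the Fourier transform.
\end{conjecture}

Speedups are now known to exist. In 2026 OpenAI gave linear circuits of size $o(n\log n)$ for the Fourier transform \cite{OAI}. They subsequently proved a lower bound of $\Omega(n\sqrt{\log n})$ with no conditioning assumption, and Alman matched it; see the accounts in \cite[Section~1]{A26} and \cite[Section~14.3]{Ye}. We use none of these results. They leave open the dependence on $\kappa$ between the extremes $n\log n$ and $n\sqrt{\log n}$.

\subsection{Our Contribution}

We improve (\ref{eq:old}) to
\begin{equation}\label{eq:new}
\Omega\left(\frac{n\log n}{\kappa^{1/4}\log 2\kappa}\right).
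\end{equation}
This is asymptotically larger than (\ref{eq:old}) whenever $\kappa\to\infty$. It exceeds $n\sqrt{\log n}$ for $\kappa=o(\log^2n/(\log\log n)^4)$, whereas (\ref{eq:old}) does so only for $\kappa=o(\log n)$.

The precise statement is Theorem~\ref{thm:main}. It permits approximation and rescaling. It also permits extra memory that starts and ends at zero. An extension to extra memory is one of the open problems listed in \cite{Apara}. We do not settle Conjecture~\ref{conj}, and Section~\ref{sec:future} describes one obstacle to going further.

\subsection{The Small-Angle Problem and This Work}

The closest earlier work concerns a problem of Ailon and Yehuda \cite{AY}. Let $F$ be the Walsh-Hadamard matrix. How many rotations are needed for the orthogonal matrix
\begin{equation}\label{eq:X}
X_\alpha=\begin{pmatrix}\cos\alpha\cdot\Id&\sin\alpha\cdot F\\-\sin\alpha\cdot F&\cos\alpha\cdot\Id\end{pmatrix},\qquad 0<\alpha\le\pi/4\ ?
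\end{equation}
A recent paper of Ailon \cite{A26}, whose proof he credits to an OpenAI model, gives the bound $\Omega(\sqrt\alpha\,n\log n)$. That proof inserts a common phase at every gate and follows a signed spectral score as the phase moves. The low Fourier coefficients of the score are small because short paths reach few coordinates. The negative part of the score is controlled by the monotonicity of a Cayley transform. The two estimates are compared through a nonnegative trigonometric kernel. We borrow this plan.

The theorem of \cite{A26} is about one orthogonal circuit whose whole output is known exactly. An algebraically well conditioned algorithm gives less. It yields a family of unitary circuits with unknown outputs, and $F$ is visible only in an average of them. Our proof has three further ingredients to deal with this.

\begin{enumerate}
\item A quadrature rule reduces the family to $O(\log^22\kappa)$ circuits, at a constant loss in amplitude.
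\item Each circuit is paired with its reverse, so that at phase zero the Cayley transform is \emph{linear} in the output. We can then average the Cayley transforms. Averaging preserves their monotonicity, although it destroys unitarity. A determinant inequality counts the poles.
\item A scalar shift confines the effect of approximation errors to a short arc of phases.
\end{enumerate}

\section{Fourier Transform Types}

The targets in \cite{Apara} are the Walsh-Hadamard matrix of order $n$ and the real form of the complex DFT of order $n/2$. Both are real orthogonal $n\times n$ matrices with entries of absolute value at most $\sqrt{2/n}$. We need no other property of them. From now on $F$ is any real orthogonal $n\times n$ matrix satisfying
\begin{equation}\label{eq:flat}
\max_{i,j}|F_{i,j}|\le\mu\le1/4 .
\end{equation}
For either Fourier transform with $n\ge32$ we may take $\mu=\sqrt{2/n}$, so that $\log(1/\mu)=\Theta(\log n)$.

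\section{Computational Model and Notation}

An algorithm $\A$ on $N\ge n$ real coordinates is a finite sequence of gates. A \emph{rotation} applies a $2\times2$ orthogonal matrix, possibly a reflection, to two coordinates. A \emph{constant gate} multiplies one coordinate by a positive number. Let $M$ be the product of all the gates. We say that $\A$ \emph{computes} an $n\times n$ matrix $\tilde F$ if
\[
M\begin{pmatrix}v\\0\end{pmatrix}=\begin{pmatrix}\tilde Fv\\0\end{pmatrix}\qquad\text{for all }v\in\R^n .
\]
The last $N-n$ coordinates are thus clean workspace, and $N=n$ is the in-place model. We write $m$ for the number of rotations. Constant gates are not charged.

We write $\iota=\sqrt{-1}$, and $\log$ for the logarithm to base $2$. The spectral norm is $\|\cdot\|$, and the sum of the singular values is $\|\cdot\|_1$. A star denotes the ordinary conjugate transpose, and $A\succeq0$ means that $A$ is positive semidefinite. The \emph{corner} of an $N\times N$ matrix is its top left $n\times n$ block. All implied constants are absolute.

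\section{Replacing Constant Gates with Phases}

\subsection{Algebraic Condition Number and the Main Theorem}

For $s\in\C$, let $M(s)$ be the product of the gates after every constant $c$ has been replaced by $c^s$. Expanding the product gives a finite sum
\begin{equation}\label{eq:expand}
M(s)=\sum_{g>0}g^sA_g
\end{equation}
with real matrices $A_g$. We have $M(1)=M$ and $M(s)^{-1}=M(-s)^T$. For real $\tau$ the matrix $M(\iota\tau)$ is unitary, because every constant has become a phase.

\begin{definition}
Let $g_{\min}$ and $g_{\max}$ be the smallest and the largest $g$ with $A_g\ne0$. The \emph{spread} of the algorithm is $\spread(\A)=g_{\max}/g_{\min}$.
\end{definition}

Suppose that all constants are integer powers of some $\Delta\in(0,1)$. The substitution $z=\Delta^s$ turns $M(s)$ into the paraunitary Laurent polynomial matrix of \cite{Apara}. If $\val$ and $\deg$ are its lowest and highest degrees, then $\spread(\A)=\Delta^{\val-\deg}$. In this case, being \emph{algebraically $\kappa$-well conditioned} \cite[Definition~6]{Apara} means that every initial segment of $\A$ has spread at most $\kappa$. For other constants the notion is defined by a limit, which we treat in Appendix~\ref{app:limit}. In both cases we have the following.

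\begin{claim}\label{clm:spread}
If $\A$ is algebraically $\kappa$-well conditioned, then $\spread(\A)\le\kappa$.
\end{claim}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $F$ be orthogonal and satisfy (\ref{eq:flat}). Let $\A$ be an algorithm with $m$ rotations, on any number of coordinates, with $\spread(\A)\le\kappa$. Suppose that $\A$ computes a matrix $\tilde F$ with $\|\eta^{-1}\tilde F-F\|\le1/50$ for some $\eta>0$. Then
\[
m=\Omega\left(\frac{n\log(1/\mu)}{\kappa^{1/4}\log2\kappa}\right).
\]
In particular, (\ref{eq:new}) holds for every algebraically $\kappa$-well conditioned algorithm for the Fourier transform.
\end{theorem}

We derive it from a statement about averages of unitary circuits.

\begin{definition}
Fix a sequence of $m$ pairs of coordinates in $\{1,\dots,N\}$. Let each of $U_1,\dots,U_r$ be a product of $m$ unitary gates acting on these pairs in this order, interleaved with arbitrary diagonal unitary matrices. Let $p_1,\dots,p_r$ be positive with sum $1$. The corner of $\sum_jp_jU_j$ is called an \emph{$r$-mixture with $m$ gates}.
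\end{definition}

\begin{lemma}\label{lem:mixture}
Let $F$ be orthogonal and satisfy (\ref{eq:flat}), and let $\eps>0$. If an $r$-mixture $T$ with $m$ gates satisfies $\|T-\eps F\|\le\eps/16$, then
\[
m=\Omega\left(n\log(1/\mu)\cdot\min\left\{\sqrt{\eps/r},\ 1/r\right\}\right).
\]
\end{lemma}

Sections~\ref{sec:cayley} and~\ref{sec:potential} prove this lemma. The rest of this section deduces Theorem~\ref{thm:main} from it.

\subsection{A Short Quadrature Rule}

The Poisson integral recovers $M(1)$ from the values $M(\iota\tau)$, but it uses all of them. We need few nodes and bounded total weight. A standard smoothing argument provides both.

\begin{lemma}\label{lem:quad}
Let $\Lambda\ge0$ and let $k\ge1$ be an integer. Put $L=\Lambda+4$ and $\tau_j=2\pi j/L$. There are complex numbers $a_j$, $j\in\Z$, with $a_0\neq 0$ and
\[
e^{-u}=\sum_{j\in\Z}a_je^{-\iota\tau_ju}\quad(0\le u\le\Lambda),\qquad
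\sum_{j\in\Z}|a_j|\le8,\qquad\sum_{|\tau_j|>2k}|a_j|\le8\cdot2^{-k}.
\]
At most $kL$ indices satisfy $|\tau_j|\le2k$.
\end{lemma}

\begin{proof}
Let $\xi$ be a sum of $k+1$ independent random variables, one uniform on $[-1,1]$ and the others uniform on $[-1/k,1/k]$. Then $|\xi|\le2$ and $\Ex e^\xi\ge1$. Define
\[
f(u)=\frac{\Ex\left[e^{-(u-\xi)}\mathbf 1_{u-\xi\ge-2}\right]}{\Ex e^{\xi}} .
\]
This function is continuous, equals $e^{-u}$ for $u\ge0$, and vanishes for $u\le-4$. Its Fourier transform is
\[
\hat f(\tau)=\int f(u)e^{\iota\tau u}\,du=\frac1{\Ex e^\xi}\cdot\frac{e^{2-2\iota\tau}}{1-\iota\tau}\cdot\frac{\sin\tau}{\tau}\left(\frac{\sin(\tau/k)}{\tau/k}\right)^k .
\]
Hence $|\hat f(\tau)|\le e^2\min\{1,\tau^{-2}\}$, with an extra factor $2^{-k}$ when $|\tau|>2k$.

The periodization $\sum_{l\in\Z}f(u+lL)$ is continuous, and its Fourier coefficients $\hat f(\tau_j)/L$ are absolutely summable. It therefore equals $L^{-1}\sum_j\hat f(\tau_j)e^{-\iota\tau_ju}$. For $0\le u\le\Lambda$ the terms with $l<0$ vanish, and the remaining terms add up to $e^{-u}/(1-e^{-L})$. So take $a_j=(1-e^{-L})\hat f(\tau_j)/L$. Both estimates follow from $e^2<8$ and
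\[
\frac1L\sum_j\min\{1,\tau_j^{-2}\}\le\frac1L+\frac1{2\pi}\int_\R\min\{1,\tau^{-2}\}\,d\tau\le\frac14+\frac2\pi<1 .
\]
The number of indices with $|\tau_j|\le2k$ is at most $1+2kL/\pi\le kL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:mixture}]
Invert the gates of $\A$ and reverse their order. The resulting algorithm has $m$ rotations and computes $\tilde F^{-1}$, and $\|\eta\tilde F^{-1}-F^T\|\le1/49$. Its matrix function is $M(-s)^T$. So it has the same spread, and its values of $\eta$ and $g_{\max}$ are $1/\eta$ and $1/g_{\min}$. Now
\[
\frac{\eta}{g_{\max}}\cdot\frac{1/\eta}{1/g_{\min}}\ge\frac1\kappa ,
\]
so one of the two factors is at least $\kappa^{-1/2}$. Passing to the inverse algorithm and to $F^T$ if necessary, we may assume
\[
\eta/g_{\max}\ge\kappa^{-1/2},\qquad\|\eta^{-1}\tilde F-F\|\le1/49 .
\]

Apply Lemma~\ref{lem:quad} with $\Lambda=\ln\kappa$ and $k=\lceil\frac12\log\kappa\rceil+8$. Every $g$ with $A_g\neq0$ has $u=\ln(g_{\max}/g)\in[0,\Lambda]$. Applying the rule to each term of (\ref{eq:expand}) gives
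\[
\frac{M}{g_{\max}}=\sum_{j\in\Z}a_j\,g_{\max}^{-\iota\tau_j}M(\iota\tau_j).
\]
Keep the terms with $|\tau_j|\le2k$ and $a_j\ne0$. Their number is $r\le kL=O(\log^22\kappa)$. Since every $M(\iota\tau_j)$ is unitary, the other terms have total norm at most $8\cdot2^{-k}\le\eta/(32g_{\max})$.

Let $a\le8$ be the sum of $|a_j|$ over the kept terms, and put
\[
p_j=\frac{|a_j|}a,\qquad U_j=\frac{a_j}{|a_j|}\,g_{\max}^{-\iota\tau_j}M(\iota\tau_j),\qquad\eps=\frac{\eta}{a\,g_{\max}}\ge\frac1{8\sqrt\kappa}.
\]
Each $U_j$ consists of the $m$ rotations of $\A$ and diagonal unitary matrices. The corner $T$ of $\sum_jp_jU_j$ is therefore an $r$-mixture with $m$ gates, and
\[
\|T-\eps F\|\le\left(\frac1{49}+\frac1{32}\right)\eps\le\frac\eps{16}.
\]
Both $\sqrt{\eps/r}$ and $1/r$ are $\Omega(\kappa^{-1/4}/\log2\kappa)$. Lemma~\ref{lem:mixture} now gives the theorem.
\end{proof}

\section{The Cayley Transforms}\label{sec:cayley}

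Fix a mixture as in Lemma~\ref{lem:mixture}. From here on, ``gate'' means one of its $m$ two-coordinate gates.

Every coordinate $i\le n$ meets a gate. Otherwise column $i$ of $T$ would vanish off the diagonal, while that part of column $i$ of $F$ has norm at least $\sqrt{1-\mu^2}>1/16$. A coordinate $i>n$ that meets no gate can be deleted without changing $T$. We may thus assume that every coordinate meets a gate. In particular,
\begin{equation}\label{eq:trivial}
m\ge n/2 .
\end{equation}

\subsection{One Circuit and Its Reverse}

Consider one circuit $U=U_j$. Let $U(w)$ be the polynomial matrix obtained by multiplying both outputs of every gate by $w$. Let $V(w)=U(\bar w)^*$. This is the same construction applied to the reversed circuit, which computes $U^*$. Define the $2N\times2N$ matrices
\[
G_j(w)=\begin{pmatrix}0&-V(w)\\U(w)&0\end{pmatrix},\qquad C_j(w)=(\Id+G_j(w))(\Id-G_j(w))^{-1}.
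\]
We drop the index $j$ for the rest of this subsection.

The matrix $G(w)$ is unitary for $|w|=1$. Since every coordinate meets a gate, $G(0)=0$. By the Schwarz lemma, $\|G(w)\|\le|w|$ in the unit disk. So $C$ is a rational function with no pole in the open disk, and $C(0)=\Id$. The identity
\[
C+C^*=2(\Id-G^*)^{-1}(\Id-G^*G)(\Id-G)^{-1}
\]
shows that $C+C^*\succeq0$ in the disk, and that $C+C^*=0$ on the circle away from the poles.

The reason for including the reversed circuit is that $G(1)^2=-\Id$. This gives
\begin{equation}\label{eq:linear}
C(1)=G(1)=\begin{pmatrix}0&-U^*\\U&0\end{pmatrix},
\end{equation}
whatever the unitary matrix $U$ may be.

\begin{lemma}\label{lem:poles}
There are a finite set $\Theta\subset(-\pi,\pi]\setminus\{0\}$ and matrices $Q_\theta\succeq0$, $\theta\in\Theta$, such that for all but finitely many $t\in(-\pi,\pi)$,
\begin{equation}\label{eq:partial}
\iota C(e^{\iota t})=\iota C(1)+\sum_{\theta\in\Theta}\frac{x}{1-x\cot(\theta/2)}\,Q_\theta,\qquad x=\tan(t/2).
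\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\sum_\theta\tr Q_\theta\le8m$;
\item[(ii)] $\sum_{|\theta|\le\tau}\rank Q_\theta\le6m\tau$ for every $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Herglotz theorem: an analytic function on the disk with nonnegative real part and real value at $0$ has the form $\int\frac{\zeta+w}{\zeta-w}\,d\sigma(\zeta)$, for a unique finite positive measure $\sigma$ on the circle. The measure vanishes on any open arc where the real part extends continuously by zero. Apply this to $v^*C(w)v$ for each vector $v$, and polarize. We get
\[
C(w)=\sum_{\theta\in\Theta}\frac{e^{\iota\theta}+w}{e^{\iota\theta}-w}\,P_\theta,\qquad P_\theta\succeq0,
\]
where $e^{\iota\theta}$ runs over the poles of $C$ on the circle. By (\ref{eq:linear}), the point $1$ is not a pole. Writing $y=\cot(\theta/2)$, we have
\[
\iota\,\frac{e^{\iota\theta}+e^{\iota t}}{e^{\iota\theta}-e^{\iota t}}=\cot\frac{\theta-t}2=\frac{y+x}{1-xy}=y+\frac{x(1+y^2)}{1-xy}.
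\]
This proves (\ref{eq:partial}) with $Q_\theta=(1+y^2)P_\theta$.

For (i), differentiate (\ref{eq:partial}) with respect to $x$ at $0$:
\[
\sum_\theta Q_\theta=-2C'(1)=-4(\Id-G(1))^{-1}G'(1)(\Id-G(1))^{-1}.
\]
The unitary matrix $G(1)$ has eigenvalues $\pm\iota$, so $\|(\Id-G(1))^{-1}\|=1/\sqrt2$. By the product rule, each of $U'(1)$ and $V'(1)$ is a sum of $m$ terms. Each term is a projection of rank two multiplied on both sides by unitary matrices. Hence $\|G'(1)\|_1\le4m$, and (i) follows.

For (ii), consider the polynomial
\[
h(w)=\det(\Id-G(w))=\det(\Id_N+V(w)U(w)).
\]
Multiply the identity $(\Id-G)C=\Id+G$ by $e^{\iota\theta}-w$ and let $w\to e^{\iota\theta}$. This gives $(\Id-G(e^{\iota\theta}))P_\theta=0$. So $\rank Q_\theta\le\dim\ker(\Id-G(e^{\iota\theta}))$, which is at most the multiplicity of $e^{\iota\theta}$ as a zero of $h$. It remains to count the zeros of $h$ near $1$.

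The matrix $V(w)U(w)$ is a product of constant matrices and $2m$ diagonal matrices, each with two entries $w$ and the other entries $1$. By the Cauchy-Binet formula, all its minors have degree at most $4m$. Since $h$ is the sum of its principal minors, $\deg h\le4m$. The polynomial $h$ has no zero in the open disk. Also $|h(w)|\le2^N=h(1)$ in the disk, because $\|V(w)U(w)\|\le1$ there and $V(1)U(1)=\Id_N$.

Put $\rho=e^{-\tau}$. Every zero $\zeta$ of $h$ satisfies
\[
|\zeta-\rho|^2-\rho|\zeta-1|^2=(1-\rho)(|\zeta|^2-\rho)\ge(1-\rho)^2=4\rho\sinh^2(\tau/2)\ge\rho\tau^2 .
\]
Taking the product over the zeros with multiplicity,
\[
1\ge\left|\frac{h(\rho)}{h(1)}\right|^2\ge e^{-4m\tau}\prod_\zeta\left(1+\frac{\tau^2}{|\zeta-1|^2}\right).
\]
A zero $e^{\iota\theta}$ with $|\theta|\le\tau$ contributes a factor of at least $2$. So there are at most $4m\tau/\ln2\le6m\tau$ such zeros.
\end{proof}

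\subsection{Averaging the Transforms}

Fix the parameters
\begin{equation}\label{eq:params}
q=\left\lfloor\tfrac12\log(1/\mu)\right\rfloor\ge1,\qquad\lambda=\max\left\{\frac{256m}n,\ \eps q\right\},\qquad x_0=\frac\eps\lambda\le\frac1q .
\end{equation}
For a $2N\times2N$ matrix $B$, let $[B]$ be its $2n\times2n$ principal submatrix on the first $n$ indices of each half. Define
\[
H(w)=\sum_{j=1}^rp_j[C_j(w)]+\lambda\,\frac{1-w}{1+w}\,\Id,\qquad K(t)=\iota H(e^{\iota t}),\qquad J=\iota\begin{pmatrix}0&-F^T\\F&0\end{pmatrix}.
\]
The matrix $J$ is Hermitian, with $J^2=\Id$ and $\tr J=0$. Its entries have modulus at most $\mu$.

The function $H$ is rational, and $H+H^*\succeq0$ in the disk. Since $H(0)=(1+\lambda)\Id$, its determinant is not identically zero. Thus for all but finitely many $t\in(-\pi,\pi)$, formula (\ref{eq:partial}) holds for every $j$ and $K(t)$ is an invertible Hermitian matrix. We call such $t$ \emph{regular}.

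\begin{claim}\label{clm:split}
For regular $t$ and $x=\tan(t/2)$, we can write
\[
K(t)=\eps J+\eps E+\lambda x\,\Id+Y+Z
\]
with Hermitian $E,Y,Z$ satisfying
\[
\|E\|\le1/16,\qquad xY\succeq0,\qquad\|Y\|_1\le16m|x|,\qquad\rank Z\le12mr|t| .
\]
\end{claim}

\begin{proof}
By (\ref{eq:linear}) and the hypothesis on $T$,
\[
\sum_jp_j[\iota C_j(1)]=\iota\begin{pmatrix}0&-T^*\\T&0\end{pmatrix}=\eps J+\eps E,\qquad\|E\|\le1/16 .
\]
The scalar term of $H$ contributes $\lambda x\,\Id$ to $K(t)$. What remains are the terms $p_j\frac{x}{1-x\cot(\theta/2)}[Q_{j,\theta}]$ from (\ref{eq:partial}).

Let $Y$ collect the terms with $|x\cot(\theta/2)|\le1/2$. In these the fraction has the sign of $x$ and modulus at most $2|x|$. Lemma~\ref{lem:poles}(i) and $\sum_jp_j=1$ give the assertions on $Y$.

Let $Z$ collect the other terms. In these $|\tan(\theta/2)|<2|x|$, so $|\theta|\le2\arctan(2|x|)\le2|t|$. Now apply Lemma~\ref{lem:poles}(ii) to each of the $r$ circuits.
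\end{proof}

\section{The Potential Function}\label{sec:potential}

For regular $t$, let $\Pi_+$ and $\Pi_-$ be the projections onto the positive and the negative spectral subspaces of $K(t)$. Following the signed score of \cite{A26}, we define
\[
S(t)=\sgn K(t)=\Pi_+-\Pi_-,\qquad\Phi(t)=\frac1{2n}\tr(JS(t))\in[-1,1].
\]
We show that $\Phi$ has almost no low frequencies. We then show that it has a bump at $0$, and cannot be very negative nearby unless $m$ is large. Fourier coefficients are written $\hat\Phi(\ell)=\frac1{2\pi}\int_{-\pi}^\pi\Phi(t)e^{-\iota\ell t}\,dt$.

\begin{lemma}\label{lem:local}
We have $\hat\Phi(0)=0$, and $|\hat\Phi(\ell)|\le\mu\,2^{|\ell|/2}$ for all $\ell\in\Z$.
\end{lemma}

\begin{proof}
Call the $2N$ indices of $G_j$ \emph{ports}. A \emph{pass} from port $i\le N$ runs forward through the circuit, starting on coordinate $i$. At each gate it meets, it may continue on either of the two coordinates of that gate. If it finishes on coordinate $i'$, it ends at port $N+i'$. A pass from port $N+i$ runs backward in the same way, and ends at a port $i'\le N$. A \emph{walk} is a sequence of consecutive passes, possibly empty. Its \emph{length} is the number of gate visits.

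Let $R_\ell(b)$ be the set of endpoints of walks of length $\ell$ from port $b$. These sets are the same for all $r$ circuits. Every pass visits a gate, so a walk of length $\ell$ is determined by its start and its $\ell$ binary choices. Hence $|R_\ell(b)|\le2^\ell$.

Call a matrix power series $\sum_{\ell\ge0}B_\ell w^\ell$, indexed by a set of ports, \emph{local} if $(B_\ell)_{a,b}=0$ whenever $a\notin R_\ell(b)$. Linear combinations and principal submatrices of local series are local. So are products, because walks can be concatenated. By the geometric series, so is the inverse of a local series whose constant term is a nonzero multiple of $\Id$.

Each $G_j$ is local, and hence so is $\sum_jp_j[C_j]$. To include the scalar term of $H$, enlarge $R_\ell(b)$ to $R_{\le\ell}(b)=\bigcup_{l\le\ell}R_l(b)$ in the definition of a local series. All the closure properties remain true, and scalar series are now local. Thus $H$ is local, and for each $u>0$ so is
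\[
W_u(w)=(u\,\Id+H(w))^{-1}.
\]
We still need a bound on the enlarged sets. We have $|R_{\le\ell}(b)|\le 2^{\ell+1}$, and in fact only the endpoints in the half opposite to $b$ will matter, since $J_{b,a}=0$ when $a$ and $b$ lie in the same half. There are at most $2^{\ell+1}$ of these as well. We will recover the factor of two from the norm of $\hat S(\ell)$.

The function $W_u$ is rational and has norm at most $1/u$ in the open disk. So it has no pole in the closed disk, and its Taylor series converges uniformly on the circle. For regular $t$ we have $W_u(e^{\iota t})=(u\,\Id-\iota K(t))^{-1}$, and therefore
\[
\frac{W_u(e^{\iota t})-W_u(e^{\iota t})^*}{2\iota}=K(t)\,(u^2\Id+K(t)^2)^{-1}.
\]
The left side has mean zero, since $W_u(0)$ is a real multiple of $\Id$. For $\ell\ge1$, the $(a,b)$ entry of its $\ell$-th Fourier coefficient vanishes unless $a\in R_{\le\ell}(b)$. By the spectral theorem,
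\[
S(t)=\lim_{D\to\infty}\frac2\pi\int_{1/D}^DK(t)\,(u^2\Id+K(t)^2)^{-1}\,du,
\]
and every truncated integral has norm at most $1$. By dominated convergence, $\hat S(0)=0$, and for $\ell\ge1$ column $b$ of $\hat S(\ell)$ is supported in $R_{\le\ell}(b)$.

Each $S(t)$ is Hermitian and unitary, so $\hat S(-\ell)=\hat S(\ell)^*$. By Parseval's identity, the squared Frobenius norms of all the $\hat S(\ell)$ add up to $2n$. Hence $\hat S(\ell)$ has squared Frobenius norm at most $n$ for $\ell\geq1$. It has at most $2n\cdot2^{\ell+1}$ nonzero entries. The Cauchy-Schwarz inequality gives
\[
|\hat\Phi(\ell)|\le\frac{\mu}{2n}\sum_{a,b}|\hat S(\ell)_{a,b}|\le\frac{\mu}{2n}\sqrt{2n\cdot2^{\ell+1}\cdot n}=\mu\,2^{\ell/2}.
\]
Negative $\ell$ follow because $\Phi$ is real.
\end{proof}

Define two sets of phases in $(-\pi,\pi)$:
\[
I_1=\{t:\ |\tan(t/2)|\le x_0/2\},\qquad I_2=\{t:\ x_0/2<|\tan(t/2)|\le3x_0/2\}.
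\]

\begin{lemma}\label{lem:bump}
For every regular $t$,
\[
\Phi(t)\ge\frac58\,\mathbf 1_{I_1}(t)-\frac18\,\mathbf 1_{I_2}(t)-\frac{24mr}n\,|t| .
\]
\end{lemma}

\begin{proof}
Use the decomposition of Claim~\ref{clm:split}, and write $K=K(t)$.

\emph{The case $t\notin I_1$.} Suppose first that $x>0$. Since $\tr J=0$, we have $\Phi(t)=-\tr(J\Pi_-)/n$. Let $\mathcal V=\im\Pi_-\cap\ker Z$. Its codimension in $\im\Pi_-$ is at most $\rank Z$. Because $Y\succeq0$, every unit vector $v\in\mathcal V$ satisfies
\[
0>v^*Kv\ge\eps\left(v^*Jv-\frac1{16}+\frac x{x_0}\right).
\]
In particular $v^*Jv\le1/16$. If $x>3x_0/2$ the inequality is impossible, so $\mathcal V=\{0\}$.

Extend an orthonormal basis of $\mathcal V$ to one of $\im\Pi_-$. Each added vector contributes at most $1$ to $\tr(J\Pi_-)$. Thus
\[
\tr(J\Pi_-)\le\frac{2n}{16}\,\mathbf 1_{I_2}(t)+\rank Z,
\]
which gives the assertion. For $x<0$, apply the same argument to $-K$ and $-J$.

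\emph{The case $t\in I_1$.} The matrices $J_\pm=(\Id\pm J)/2$ are projections of rank $n$, and
\[
\Phi(t)=1-\frac{\tr(\Pi_-J_+)+\tr(\Pi_+J_-)}n .
\]
The subspace $\ker Z\cap J\ker Z$ is invariant under $J$ and has codimension at most $2\rank Z$. Let $P$ be the orthogonal projection onto it, and let $P_\pm=PJ_\pm$. These are projections, and
\[
\tr(\Pi_-J_+)+\tr(\Pi_+J_-)\le\tr(\Pi_-P_+)+\tr(\Pi_+P_-)+2\rank Z .
\]
Since $ZP_+=0$ and $JP_+=P_+$,
\[
KP_+=(\eps+\lambda x)P_++(\eps E+Y)P_+ .
\]
Multiply on the left by $\Pi_-$ and take the trace. The left side becomes nonpositive, because $-\Pi_-K\succeq0$. Here $|\lambda x|\le\eps/2$, and $\|Y\|_1\le8m\eps/\lambda\le\eps n/32$ by (\ref{eq:params}). Therefore
\[
\frac\eps2\tr(\Pi_-P_+)\le\|(\eps E+Y)P_+\|_1\le\frac{\eps n}{16}+\frac{\eps n}{32},
\]
so $\tr(\Pi_-P_+)\le3n/16$. Applying this argument to $-K$ and $-J$ gives $\tr(\Pi_+P_-)\le3n/16$. Hence $\Phi(t)\ge5/8-2\rank Z/n$, as required.
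\end{proof}

We compare the two lemmas by means of the classical Jackson kernel. Let $\nu$ be the probability measure on $(-\pi,\pi)$ with density proportional to $(\sin(qt/2)/\sin(t/2))^4$. The following facts are checked in Appendix~\ref{app:kernel}.

\begin{claim}\label{clm:kernel}
The density of $\nu$ is a trigonometric polynomial of degree $2q-2$, and
\[
\int|t|\,d\nu\le\frac5q,\qquad\nu(I_1)\ge\frac{qx_0}8,\qquad\nu(I_2)\le2\nu(I_1).
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
Put $\beta=m/(nq)$. By (\ref{eq:trivial}), $\beta\ge1/(2q)\ge2^{-q}$. The Fourier coefficients of $\nu$ have modulus at most $1$, and $\mu\le4^{-q}$. So Lemma~\ref{lem:local} gives
\[
\int\Phi\,d\nu\le2\mu\sum_{\ell=1}^{2q-2}2^{\ell/2}\le4\mu\,2^q\le4\beta .
\]
On the other hand, Lemma~\ref{lem:bump} and Claim~\ref{clm:kernel} give
\[
\int\Phi\,d\nu\ge\frac38\,\nu(I_1)-120r\beta\ge\frac3{64}\,qx_0-120r\beta .
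\]
By (\ref{eq:params}), $qx_0=\min\{\eps/(256\beta),1\}$. Combining the two estimates,
\[
\frac3{64}\min\left\{\frac\eps{256\beta},\ 1\right\}\le124\,r\beta .
\]
It follows that $\beta\ge\frac1{3000}\min\{\sqrt{\eps/r},1/r\}$. Since $m=\beta nq$ and $q\ge\frac14\log(1/\mu)$, the lemma follows. This also completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The Main Conjecture, and Future Work}\label{sec:future}

Theorem~\ref{thm:main} still allows a speedup polynomial in $\kappa$, while Conjecture~\ref{conj} allows only a logarithmic one. With clean workspace, any further reduction of the exponent would also be progress on the small-angle problem.

\begin{claim}\label{clm:converse}
Let $F$ be the Walsh-Hadamard matrix of order $n$, and suppose that the matrix $X_\alpha$ of (\ref{eq:X}) is a product of $m_\alpha$ rotations. Then $F$ has an algorithm on $2n$ coordinates with at most $5m_\alpha$ gates in total and algebraic condition number at most $\cot^2\alpha$.
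\end{claim}

\begin{proof}
Apply $X_\alpha$, multiply the first half of the state by $\tan\alpha$ and the second half by $\cot\alpha$, and apply $X_\alpha$ again. Since $F^2=\Id$, the state evolves as
\[
\begin{pmatrix}v\\0\end{pmatrix}\mapsto\begin{pmatrix}\cos\alpha\cdot v\\-\sin\alpha\cdot Fv\end{pmatrix}\mapsto\begin{pmatrix}\sin\alpha\cdot v\\-\cos\alpha\cdot Fv\end{pmatrix}\mapsto\begin{pmatrix}0\\-Fv\end{pmatrix}.
\]
A further $n$ rotations move the result to the first half and correct its sign. All $2n$ coordinates meet a gate of the circuit for $X_\alpha$, so $m_\alpha\ge n$, and the total is $2m_\alpha+3n\le5m_\alpha$. No path through the algorithm meets two constant gates. Hence only $g\in\{\tan\alpha,1,\cot\alpha\}$ can occur in (\ref{eq:expand}), for any initial segment. After rounding as in Appendix~\ref{app:limit}, the same holds with the rounded values.
\end{proof}

Through this claim, Theorem~\ref{thm:main} yields $m_\alpha=\Omega(\sqrt\alpha\,n\log n/\log(2/\alpha))$, which is the bound of \cite{A26} up to the logarithm. An exponent $\gamma<1/4$ in Theorem~\ref{thm:main} would replace $\sqrt\alpha$ by $\alpha^{2\gamma}$.

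We leave the following questions open, besides Conjecture~\ref{conj} itself.
\begin{itemize}
\item Our proof uses the spread of the final matrix alone, and Claim~\ref{clm:converse} uses workspace. Can the conditioning of the intermediate matrices give an exponent below $1/4$ for in-place algorithms?
\item The factor $\log2\kappa$ in Theorem~\ref{thm:main} is the square root of the number of quadrature nodes. Can it be removed?
\end{itemize}

\appendix

\section{Algorithms That Are Not Integral: Proof of Claim~\ref{clm:spread}}\label{app:limit}

When all constants are integer powers of one $\Delta$, the claim is part of the definition. In general, \cite[Definition~16]{Apara} takes a sequence $\Delta_l\uparrow1$ and rounds every constant to a neighbouring integer power of $\Delta_l$. It requires the rounded algorithms $\A_l$ to be algebraically $\kappa_l$-well conditioned, with $\kappa_l\to\kappa$. So it suffices to show that $\spread(\A)\le\liminf_l\spread(\A_l)$.

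Write each constant gate of $M(s)$ as $(\Id-P)+c^sP$, where $P$ projects onto its coordinate, and expand. This gives
\[
M(s)=\sum_\sigma c_\sigma^sB_\sigma .
\]
Here $\sigma$ runs over the sets of constant gates, $c_\sigma$ is the product of their constants, and $B_\sigma$ does not depend on the values of the constants. The expansion for $\A_l$ has the same matrices $B_\sigma$, with numbers $c_{\sigma,l}\to c_\sigma$.

Suppose that $A_g=\sum_{\sigma:\,c_\sigma=g}B_\sigma$ is nonzero. Take any closed interval centred at $g$, of positive length, that contains no other value $c_\sigma$. For large $l$, the number $c_{\sigma,l}$ lies in this interval exactly when $c_\sigma=g$. The coefficients of $\A_l$ at the points of the interval then add up to $A_g$, so one of them is nonzero. Applying this to arbitrarily short intervals around $g_{\min}$ and $g_{\max}$ proves the claim.\qed

\section{Proof of Claim~\ref{clm:kernel}}\label{app:kernel}

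Let
\[
d(t)=\frac{\sin(qt/2)}{\sin(t/2)}=\sum_{j=0}^{q-1}\cos\frac{(q-1-2j)t}2 .
\]
Then $d(t)^2=\sum_{|l|<q}(q-|l|)e^{\iota lt}$. So $d^4$ is a trigonometric polynomial of degree $2q-2$, and by Parseval's identity
\[
\frac1{2\pi}\int_{-\pi}^\pi d(t)^4\,dt=\frac{2q^3+q}3\in\left[\frac{2q^3}3,\ q^3\right].
\]
From $|d(t)|\le\min\{q,\pi/|t|\}$ we get $\frac1{2\pi}\int_{-\pi}^\pi|t|\,d(t)^4\,dt\le\pi q^2$. Hence $\int|t|\,d\nu\le3\pi/(2q)\le5/q$.

The set $I_1$ is the interval $|t|\le2\arctan(x_0/2)$. Since $x_0\le1/q\le1$, its endpoint lies between $0.9x_0$ and $1/q$. On this interval $d(t)\ge q\cos(1/2)$, so the density of $\nu$ with respect to $dt/2\pi$ is at least $q\cos^4(1/2)\ge q/2$. Therefore $\nu(I_1)\ge0.9\,qx_0/(2\pi)\ge qx_0/8$.

On $I_1\cup I_2$ we have $|t|\le3x_0\le3/q$. There every cosine in the sum for $d(t)$ is positive and nonincreasing in $|t|$. In the variable $x=\tan(t/2)$, the density of $\nu$ is proportional to $d(t)^4/(1+x^2)$, so it is nonincreasing in $|x|$ on this range. In that variable $I_2$ has twice the length of $I_1$ and lies farther from $0$. Hence $\nu(I_2)\le2\nu(I_1)$.\qed

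\end{document}
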